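\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\title{An exact flapping law for analytic weak-stable manifolds\\ near saddle-nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a node and a saddle of a planar analytic vector field merge, the node passes through infinitely many resonances and its analytic weak-stable manifold flaps. Kristiansen and Szmolyan described this under two technical hypotheses and conjectured that neither is needed. We prove their conjecture, and replace the asymptotic description by an exact one that holds on a fixed neighborhood. If $\epsilon$ is the eigenvalue ratio of the node, then the manifold is a level set of a first integral, at level $\pi S(\epsilon)\cot(\pi/\epsilon)$ on one side of the node and $\pi S(\epsilon)/\sin(\pi/\epsilon)$ on the other. The function $S$ is smooth up to $\epsilon=0$, and $S(0)=0$ exactly when the center manifold is analytic. Either $S$ vanishes identically or it vanishes to finite order, so the degenerate case is covered as well. We deduce the sharp size of the flapping windows, and that a prescribed orbit is analytic at the node exactly once between consecutive resonances. The cotangent law extends to higher dimensions when the transverse eigenvalues are real and nonresonant.
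\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the family
\begin{equation}\label{nf}
\dot x=x(x-\epsilon),\qquad \dot y=-y(1+a^\epsilon x)+g^\epsilon(x,y),\qquad 0\le\epsilon\ll1.
\end{equation}
Here $a^\epsilon$ and $g^\epsilon$ are real analytic near $(x,y,\epsilon)=0$, and $g^\epsilon$ lies in the ideal generated by $x^2$ and $y^2$. Nothing else is assumed. Every generic analytic unfolding of a planar saddle-node takes this form on the side of the bifurcation where equilibria exist, after analytic changes of coordinates, parameter and time; see \cite[Theorem 2.2]{R05} and \cite[Theorem 3.1]{KS}.

For $\epsilon>0$ the origin is a node with eigenvalues $-\epsilon$ and $-1$. The line $x=\epsilon$ carries a saddle, whose unstable manifold we call $W^u$. Throughout, we write
\[
\epsilon^{-1}=N+\alpha,\qquad N=\lfloor\epsilon^{-1}\rfloor .
\]
If $\alpha\ne0$, the node is analytically linearizable \cite[Theorem 2.15]{DLA}. Exactly one invariant curve tangent to the $x$-axis is then analytic. This is the analytic weak-stable manifold $W^{ws}:y=m^\epsilon(x)$. For $\epsilon=0$ the center manifold $W^c$ has a formal expansion $\sum_{k\ge2}m_k^0x^k$, which usually diverges.

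Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} discovered, in a problem on self-similar solutions of the compressible Euler equations, that $W^{ws}$ swings from one side to the other between resonances. Kristiansen and Szmolyan \cite{KS} named this \emph{flapping} and studied it for \eqref{nf}. They assume that $a^0>-2$ and that $g^\epsilon(x,y)-g^\epsilon(x,0)$ is sufficiently small, and they show that
\begin{equation}\label{Sinf}
S_\infty^0=\lim_{k\to\infty}\frac{(-1)^km_k^0}{\Gamma(k+a^0)}
\end{equation}
exists. When $S^0_\infty\ne0$, they approximate $W^{ws}$ for $-O(\epsilon^2)\le x\le\frac34\epsilon$. They conclude that the branch in $x<0$ turns one way for $\alpha\le N^{a^0-N}$ and the other way for $1-\alpha\le N^{a^0-1-N}$. They conjecture that their main result \cite[Theorem 1.1]{KS} holds without the two hypotheses.

\subsection{Informal statement of the main results}
We remove both hypotheses, and also the condition $S_\infty^0\neq0$. The description holds for all $\alpha$ and on a neighborhood that does not shrink with $\epsilon$.

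\begin{theorem}\label{informal}
For every family \eqref{nf} the following holds.
\begin{enumerate}
\item The conjecture of \cite{KS} is true. Moreover, $S_\infty^0=0$ if and only if $W^c$ is analytic (Theorem \ref{center}, Corollaries \ref{track} and \ref{flap}).
\item There are a $C^\infty$ function $S$ with $S(0)=S^0_\infty$ and a first integral $H^\epsilon$, normalized uniformly in $\epsilon$, such that $W^{ws}$ is given exactly by
\[
H^\epsilon=\pi S(\epsilon)\cot\frac\pi\epsilon\quad(x<0),\qquad
H^\epsilon=\frac{\pi S(\epsilon)}{\sin(\pi/\epsilon)}\quad(0<x<\epsilon)
\]
(Theorem \ref{exact}).
\item Either $W^{ws}$ and $W^u$ form a single analytic family of curves, or $S$ has a zero of finite order $p\ge0$ at $\epsilon=0$ (Theorem \ref{dich}). In the second case $W^{ws}$ flaps, and the flapping windows have width of exact order $N^{-p}$ in $\alpha$ (Corollary \ref{flap}).
\item In the second case, a prescribed smooth family of orbits in $x<0$ coincides with $W^{ws}$ exactly once between any two large consecutive resonances (Corollary \ref{select}).
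\end{enumerate}
\end{theorem}

In the generic case $p=0$, the windows therefore have width of order one. As $\alpha$ runs through $(0,1)$, the limit of $W^{ws}$ runs exactly once through all center manifolds of the saddle-node. Theorem \ref{higher} gives a cotangent law in $\mathbb R^{1+n}$, a direction proposed in \cite[Section 6]{KS}.

\subsection{Further background}
For $\epsilon=0$, Kristiansen \cite{K} proved that \eqref{Sinf} exists without the two hypotheses. That paper does not treat the unfolding, and it asks whether $S^0_\infty=0$ implies convergence \cite[Question I]{K}. Martinet and Ramis \cite{MR} showed that $W^c$ is analytic exactly when the translation part of their modulus vanishes. We identify $2\pi iS_\infty^0$ with this translation by the classical Cauchy--Heine argument. This step is short, and a specialist could also extract it from \'Ecalle's theory, see \cite{Sau}. It is included because it answers the question and is needed later.

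For $\epsilon>0$, the closest earlier work besides \cite{KS} is that of Rousseau \cite{R05} and Rousseau and Teyssier \cite{RT}. They unfold the Martinet--Ramis modulus and show that its part at the node is an affine map of the space of leaves, continuous at $\epsilon=0$. It is known from this work that divergence of $W^c$ forces $W^{ws}\ne W^u$ and makes the resonant nodes nonlinearizable, see \cite{R20}. The idea of studying the node through this affine map is theirs, and \eqref{mono} below is a normalized form of it. The continuation of $W^u$ in complex time also appears in work of Glutsyuk \cite{G} and Klime\v s \cite{Kl}, in any dimension. Teyssier \cite{T} characterizes analytic center manifolds by the persistence of heteroclinic connections, which is related to Theorem \ref{dich}.

What we add is the uniform real description of $W^{ws}$, the smoothness and finite order of $S$, the resulting sharp statements on flapping, and the law in higher dimensions. The proofs do not use the classification theorems or the estimates of \cite{KS,K}.

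\subsection{Outline}
Section \ref{sec:ex} treats two explicit examples, and Section \ref{sec:main} states the results precisely. Section \ref{sec:time} sets up the equation in complex time. Sections \ref{sec:cm}--\ref{sec:high} prove the four theorems, and Section \ref{sec:disc} lists what remains open. Appendix \ref{app} compares our formula with the series used in \cite{KS}.

\section{Motivating examples}\label{sec:ex}
Take $a^\epsilon=0$ and $g^\epsilon=x^2$, which unfolds Euler's equation. The variable $u=x/(x-\epsilon)$ satisfies $\dot u=-\epsilon u$, and $x^2=\epsilon^2\sum_{k\ge1}(k-1)u^k$. Solving term by term gives
\[
m^\epsilon(x)=x+(1-\epsilon)\sum_{k\ge1}\frac{u^k}{\epsilon^{-1}-k},\qquad |u|<1.
\]
Fix $x<0$ and $\alpha\in(0,1)$. Write $u=e^{-\epsilon t}$, so that $t\to-1/x$ as $N\to\infty$. With $k=N-j$, the sum equals
\[
e^{-t}\Bigg(\sum_{|j|<N}\frac1{\alpha+j}+\sum_{j<N}\frac{e^{\epsilon(\alpha+j)t}-\mathbf 1_{|j|<N}}{\alpha+j}\Bigg).
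\]
The first sum tends to $\pi\cot\pi\alpha$. The second is a Riemann sum for the exponential integral $\operatorname{Ei}(t)$. Hence
\[
m^\epsilon(x)\to x+e^{1/x}\big(\operatorname{Ei}(-1/x)+\pi\cot\pi\alpha\big).
\]
The curves $y=x+e^{1/x}(\operatorname{Ei}(-1/x)+h)$, $h\in\mathbb R$, are the left branches of all center manifolds. So $\alpha$ selects one of them. The effect is exponentially small in $x$, which is why it is hard to detect close to the node.

Next take $g^\epsilon=\epsilon^px^2$ with $p\ge1$. This multiplies $m^\epsilon$ by $\epsilon^p$. Now $y=0$ is an analytic center manifold and $S_\infty^0=0$. Still $W^{ws}$ flaps, in windows of width of order $N^{-p}$. We will show that these examples, together with $g^\epsilon=0$, display every possible behavior.

\section{Main results}\label{sec:main}
Constants $C$ and $O$-terms are uniform in $\epsilon$ unless stated otherwise.

\begin{theorem}\label{center}
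There is a real number $S^0_\infty$ such that
\[
\frac{(-1)^km_k^0}{\Gamma(k+a^0)}=S_\infty^0+O(k^{-1}),\qquad k\to\infty .
\]
The series $\sum m_k^0x^k$ converges if and only if $S^0_\infty=0$.
\end{theorem}

Let $-(1+\epsilon b^\epsilon)$ be the stable eigenvalue of the saddle. Then $b^\epsilon$ is analytic and $b^\epsilon=a^\epsilon+O(\epsilon)$. For $x<\epsilon$, $x\neq0$, put
\[
\cE^\epsilon(x)=\Big|\frac{x}{x-\epsilon}\Big|^{1/\epsilon}(\epsilon-x)^{-b^\epsilon},\qquad \cE^0(x)=|x|^{-a^0}e^{1/x}.
\]
This is a positive solution of $x(x-\epsilon)\cE'=-(1+b^\epsilon x)\cE$. For $\alpha\neq0$, put
\[
\Theta^\epsilon(x)=\begin{cases}\pi\cot(\pi/\epsilon)=\pi\cot\pi\alpha,&x<0,\\ \pi/\sin(\pi/\epsilon)=(-1)^N\pi/\sin\pi\alpha,&x>0.\end{cases}
\]
We work in the set
\[
U^\epsilon=\{(x,y):-\delta\le x<\epsilon,\ x\ne0,\ |y|\le\delta\},
\]
which is forward invariant when $\epsilon\le\delta\ll1$. The manifold $W^{ws}$ is continued by the backward flow until it leaves $U^\epsilon$.

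\begin{theorem}\label{exact}
There are $0<\epsilon_0\le\delta$, a function $S\in C^\infty([0,\epsilon_0],\mathbb R)$ with $S(0)=S_\infty^0$, and first integrals $H^\epsilon:U^\epsilon\to\mathbb R$, $0\le\epsilon\le\epsilon_0$, with the following properties.
\begin{enumerate}
\item The function $Y^\epsilon=\cE^\epsilon H^\epsilon$ satisfies
\begin{equation}\label{Yest}
Y^\epsilon=y+O(x^2+y^2),\qquad \partial_yY^\epsilon=1+O(|x|+|y|).
\end{equation}
On $x<0$, the function $H^\epsilon(x,y)$ is $C^\infty$ in $(x,y,\epsilon)$, including at $\epsilon=0$. On $x>0$, its zero set is $W^u$.
\item If $\epsilon^{-1}\notin\mathbb N$, then
\begin{equation}\label{law}
W^{ws}\cap U^\epsilon=\{H^\epsilon(x,y)=S(\epsilon)\,\Theta^\epsilon(x)\}.
\end{equation}
\item Let $\epsilon=1/N$, and let $\dot X=-X/N$, $\dot Z=-Z+\beta_NX^N$ be the normal form of the node in analytic coordinates $(X,Z)$ tangent to $(x,y)$. Then
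\[
\beta_N=(-1)^NN^{N-1+b^{\epsilon}}S(1/N).
\]
\end{enumerate}
\end{theorem}

We take $\delta$ so small that $\frac12\le\partial_yY^\epsilon\le2$ and $|Y^\epsilon-y|\le\delta/2$ on $U^\epsilon$. On each side of $x=0$, a nonempty level set of $H^\epsilon$ is then a single orbit.

\begin{theorem}\label{dich}
After decreasing $\epsilon_0$, exactly one of the following holds.
\begin{enumerate}
\item[(A)] $S\equiv0$. There is a function $\chi^\epsilon(x)$, analytic near $(x,\epsilon)=0$, whose graph is invariant and contains both equilibria. Near the origin, this graph coincides with $W^u$ for $x>0$, and with $W^{ws}$ if $\alpha\ne0$.
\item[(B)] $S(\epsilon)=S_p\epsilon^p+O(\epsilon^{p+1})$ for some integer $p\ge0$ and some $S_p\ne0$.
\end{enumerate}
\end{theorem}

We first recover the approximation of \cite{KS}, which uses the series
\begin{equation}\label{Vbar}
\overline V^\epsilon(\xi)=\frac{\Gamma(\alpha)\Gamma(1-\alpha)}{\epsilon\Gamma(\epsilon^{-1})}\sum_{k\ge N}\frac{\Gamma(k+a^\epsilon)}{\Gamma(k+1-\epsilon^{-1})}\xi^k .
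\end{equation}
In the normal form of \cite[Theorem 3.1]{KS} one has $\partial_yg^\epsilon=O(\epsilon x^2+|xy|)$, and hence $b^\epsilon=a^\epsilon+O(\epsilon^2)$.

\begin{cor}\label{track}
Let $\alpha\ne0$ and $V^\epsilon=S(\epsilon)\Theta^\epsilon\cE^\epsilon$.
\begin{enumerate}
\item If $-\delta\le x<\epsilon$ and $|V^\epsilon(x)|\le\delta/2$, then $m^\epsilon(x)$ is defined and
\[
|m^\epsilon(x)-V^\epsilon(x)|\le C\big(x^2+V^\epsilon(x)^2\big).
\]
\item Suppose that $b^\epsilon=a^\epsilon+O(\epsilon^2)$, and fix $K>0$. For all small $\epsilon$ and all $|\xi|\le\frac34$ with $|\overline V^\epsilon(\xi)|\le K$,
\[
\big|\epsilon^{-1}m^\epsilon(\epsilon\xi)-(-1)^NS_\infty^0\overline V^\epsilon(\xi)\big|\le C_K\,\epsilon .
\]
\end{enumerate}
\end{cor}
\begin{proof}
The equation $Y^\epsilon(x,y)=V^\epsilon(x)$ has one solution $y\in[-\delta,\delta]$, and $|y|\le2|V^\epsilon|+Cx^2$. So item 1 follows from \eqref{Yest} and \eqref{law}. By Lemma \ref{compare} and $S(\epsilon)=S_\infty^0+O(\epsilon)$, the assumptions of item 2 give $\epsilon^{-1}V^\epsilon(\epsilon\xi)=(-1)^NS_\infty^0\overline V^\epsilon(\xi)+O(\epsilon)$. Now apply item 1.
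\end{proof}

Item 2 is \cite[Theorem 3.5]{KS} without its hypotheses, on a larger interval and with a rate. The next result concerns the shooting problem that flapping is used to solve in \cite{MRRS}.

\begin{cor}\label{select}
Assume (B). Let $Q(\epsilon)\in U^\epsilon\cap\{x<0\}$ be $C^\infty$ on $[0,\epsilon_0]$, and put $h(\epsilon)=H^\epsilon(Q(\epsilon))$. The function
\[
\vartheta(\epsilon)=\frac1\pi\operatorname{arccot}\frac{h(\epsilon)}{\pi S(\epsilon)}\in(0,1),\qquad 0<\epsilon\ll1,
\]
extends smoothly to $\epsilon=0$. For each large $N$ there is exactly one $\alpha=\alpha_N\in(0,1)$ with $Q(\epsilon)\in W^{ws}$. It has an asymptotic expansion in powers of $1/N$, which begins
\[
\alpha_N=\vartheta(0)+\vartheta'(0)N^{-1}+O(N^{-2}).
\]
\end{cor}
\begin{proof}
Let $s=\operatorname{sign}S_p$. Then $\pi\vartheta$ is the argument of $s(h+i\pi S)$. This function equals $\epsilon^r$ times a smooth nonvanishing function, for some $r\le p$. So $\vartheta$ is smooth. By \eqref{law}, $Q\in W^{ws}$ if and only if
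\begin{equation}\label{quant}
\alpha-\vartheta\big(1/(N+\alpha)\big)=0 .
\end{equation}
The left side is negative at $\alpha=0$, positive at $\alpha=1$, and has derivative $1+O(N^{-2})$. It therefore has exactly one zero. The implicit function theorem, with parameter $1/N$, gives the expansion.
\end{proof}

\begin{cor}\label{flap}
Assume (B), put $s=\operatorname{sign}S_p$, and let $N$ be large and $\alpha\in(0,1)$.
\begin{enumerate}
\item In $x>0$, the manifold $W^{ws}$ does not meet $W^u$. It leaves $U^\epsilon$ through $y=(-1)^Ns\delta$, at a point $x_*$ with
\[
\frac{x_*}{\epsilon-x_*}=(\sin\pi\alpha)^\epsilon\big(1+O(\epsilon\log\epsilon^{-1})\big).
\]
\item There are $0<\underline\alpha_N<\frac12<\overline\alpha_N<1$ such that the branch in $x<0$ leaves $U^\epsilon$ through $y=s\delta$ if and only if $\alpha\le\underline\alpha_N$, and through $y=-s\delta$ if and only if $\alpha\ge\overline\alpha_N$. Both $N^p\underline\alpha_N$ and $N^p(1-\overline\alpha_N)$ have finite positive limits.
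\item Let $p=0$ and fix $\alpha$. As $N\to\infty$, the branch in $x<0$ converges locally in $C^\infty$ to $\{H^0=\pi S_\infty^0\cot\pi\alpha\}$. The left branch of each center manifold arises for exactly one $\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
For item 1, the level $S\Theta^\epsilon$ is nonzero with sign $(-1)^Ns$. Also $|V^\epsilon(3\epsilon/4)|\ge\epsilon^C3^{1/\epsilon}$, whereas $|Y^\epsilon|\le2\delta$ on $U^\epsilon$. So the branch leaves at some $x_*<3\epsilon/4$, and there $\delta/2\le|V^\epsilon(x_*)|\le2\delta$. Raise this inequality to the power $\epsilon$.

For item 2, let $\underline\alpha_N$ and $\overline\alpha_N$ be given by Corollary \ref{select} for $Q=(-\delta,s\delta)$ and $Q=(-\delta,-s\delta)$. For the first point $sh(0)>0$. The branch leaves through $y=s\delta$ exactly when $\pi|S|\cot\pi\alpha\ge sh$. This says that the left side of \eqref{quant} is nonpositive, that is, $\alpha\le\underline\alpha_N$. If $p=0$, then $\underline\alpha_N\to\vartheta(0)\in(0,\frac12)$. If $p\ge1$, then $\vartheta(\epsilon)\sim|S_p/h(0)|\,\epsilon^p$. The second point is treated in the same way.

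The convergence in item 3 follows from \eqref{law} and the smoothness of $H$ and $S$. The orbits in $U^0$ are the left branches of the center manifolds. By \eqref{Yest} and $\cE^0(0^-)=0$, the function $H^0$ labels them bijectively by $\mathbb R$.
\end{proof}

Finally, consider a real analytic family in $\mathbb R^{1+n}$,
\begin{equation}\label{nfn}
\dot x=x(x-\epsilon),\qquad \dot y=-\operatorname{diag}(\lambda_1^\epsilon,\dots,\lambda_n^\epsilon)\,y+O(x^2+|y|^2).
\end{equation}
If no $\lambda_j^\epsilon/\epsilon$ is an integer, the node again has a unique analytic invariant graph $W^{ws}$ over the $x$-axis. We write $e_j$ for the $j$th unit vector.

\begin{theorem}\label{higher}
Suppose that $1=\lambda_1^0<\dots<\lambda_n^0$ and that $k\cdot\lambda^0\ne\lambda_j^0$ for all $k\in\mathbb N_0^n\setminus\{e_j\}$. On $\{-\delta\le x<0,\ |y|\le\delta\}$, with $\delta$ small, there are first integrals $H=(H_1,\dots,H_n)$ that label the orbits bijectively by $\mathbb R^n$. There are also real polynomials $S_j^\epsilon(H_1,\dots,H_{j-1})$, containing only monomials $H^k$ with $k\cdot\lambda^0<\lambda_j^0$. Both depend continuously on $\epsilon\in[0,\epsilon_0]$, and the following holds.
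\begin{enumerate}
\item If no $\lambda_j^\epsilon/\epsilon$ is an integer, then $W^{ws}\cap\{x<0\}$ is the orbit determined recursively by
\[
H_j=\pi S_j^\epsilon(H_1,\dots,H_{j-1})\cot\frac{\pi\lambda_j^\epsilon}{\epsilon},\qquad j=1,\dots,n.
\]
\item For $\epsilon=0$ there is an analytic center manifold if and only if $S_j^0(0)=0$ for all $j$.
\end{enumerate}
\end{theorem}

\subsection{Overview}
We do not estimate Taylor coefficients. Instead we continue $W^u$ in complex time around the node, once on each side. The normalized difference of the two continuations is $2\pi iS(\epsilon)$. A turn around the node acts on solutions by an affine map, and $W^{ws}$ is its fixed point. All estimates rest on the contraction in $y$ and on the smallness of the neighborhood. For this reason the size of $g^\epsilon$ and the value of $a^0$ play no role.

\section{Solutions in complex time}\label{sec:time}
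Write \eqref{nf} as $\dot x=P$, $\dot y=F(x,y,\epsilon)$, where $P=x(x-\epsilon)$. We often drop $\epsilon$ from the notation.

\subsection{A prepared form}
\begin{lemma}\label{prep}
For each integer $M\ge2$ there are real analytic functions $\phi=O(x^2)$ and $\psi=O(x)$ of $(x,\epsilon)$ such that $y=\phi+e^\psi z$ gives
\begin{equation}\label{zeq}
\dot z=-(1+bx)z+P^Mf(x,\epsilon)+z^2u(x,z,\epsilon),
\end{equation}
with $f$ and $u$ real analytic.
\end{lemma}
\begin{proof}
Put $\mathcal R[\phi]=F(x,\phi)-P\phi'$. Let $\phi_1=O(x^2)$ solve $F(x,\phi_1)=0$, so that $\mathcal R[\phi_1]=-P\phi_1'$. If $\mathcal R[\phi_j]=P^jr_j$, put
\[
\phi_{j+1}=\phi_j-\frac{P^jr_j}{F_y(x,\phi_j)-jP'} .
\]
The denominator equals $-1$ at the origin. Taylor's formula shows that $P^{j+1}$ divides $\mathcal R[\phi_{j+1}]$. All corrections are $O(x^2)$, since $r_1=O(x)$. Take $\phi=\phi_M$.

Now $F_y(x,\phi)=-1-a^\epsilon x+O(x^2)$. Division by $P$ gives $F_y(x,\phi)=-(1+bx)+P\psi'$, with $\psi(0)=0$ and an analytic $b=a^\epsilon+O(\epsilon)$. Substitution yields \eqref{zeq}. Evaluating at $x=\epsilon$ shows that $b=b^\epsilon$.
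\end{proof}

We use $M=2$ except in Section \ref{sec:smooth}. Define the analytic function $q$ by
\[
z_1^2u(x,z_1)-z_2^2u(x,z_2)=(z_1-z_2)\,q(x,z_1,z_2).
\]
Then $q=O(|z_1|+|z_2|)$. Fix $\eta>0$ such that $|q|\le\frac1{10}$ for $|z_1|,|z_2|\le2\eta$ and small $x,\epsilon$. Put $K_0=1+4\sup|f|$.

\subsection{The continuation of $W^u$}
We solve the $x$-equation by
\[
x(t)=\frac{\epsilon}{1-e^{\epsilon t}},\qquad P(t)=\frac{\epsilon^2}{4\sinh^2(\epsilon t/2)},\qquad t\in\mathbb C,
\]
with $x=-1/t$ for $\epsilon=0$. The period is $iT$, where $T=2\pi/\epsilon$. For $\epsilon=0$ we read $T=\infty$ and $T\mathbb Z=\{0\}$. The half-line $t>0$ parametrizes $x<0$, and the line $\im t=T/2$ parametrizes $0<x<\epsilon$.

Let $d(t)=\operatorname{dist}(t,iT\mathbb Z)$. Since $|\sinh(\zeta/2)|\ge|\zeta|/\pi$ for $|\im\zeta|\le\pi$, we have
\begin{equation}\label{Pest}
|P|\le\frac{\pi^2}{4d^2},\qquad |x|\le\epsilon+|P|^{1/2}.
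\end{equation}
We can therefore fix $R\ge1$ large and $\epsilon_0\le\pi/(2R)$ small such that, on $d\ge R$,
\[
|bx|\le\tfrac1{10},\qquad M|2x-\epsilon|\le\tfrac18,\qquad K_0|P|^M\le\eta/2 .
\]
Call a segment from $t_0$ to $t$ \emph{admissible} if it lies in $d\ge R$ and $|\arg(t-t_0)|\le\pi/4$. Call a weight $\omega>0$ on it \emph{slow} if $|(\log\omega)'|\le\frac14$ with respect to arclength. A slow weight satisfies $e^{-|t-t_0|/2}\omega(t_0)\le\omega(t)$. Since $\dot P/P=2x-\epsilon$, the weight $|P|^M$ is slow.

\begin{lemma}\label{damp}
Consider an admissible segment from $t_0$ to $t$.
\begin{enumerate}
\item If $\dot v=(-1+\mu)v+h$ with $|\mu|\le\frac15$ and $|h|\le\omega$ for a slow weight $\omega$, then
\[
|v(t)|\le e^{-|t-t_0|/2}|v(t_0)|+4\omega(t).
\]
\item A solution of \eqref{zeq} with $|z(t_0)|\le\eta$ exists along the segment and satisfies
\begin{equation}\label{zest}
|z(t)|\le e^{-|t-t_0|/2}|z(t_0)|+K_0|P(t)|^M .
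\end{equation}
The difference of two such solutions shrinks at least by the factor $e^{-|t-t_0|/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cos\frac\pi4-\frac15>\frac12$, we have $|v|'\le-\frac12|v|+\omega$ along the segment. Integration gives item 1. Apply item 1 with $\mu=-bx+q(x,z,0)$ and $h=P^Mf$. This gives \eqref{zest} as long as $|z|\le2\eta$. The right side is at most $\frac32\eta$, so the bound persists. For a difference take $\mu=-bx+q(x,z_1,z_2)$ and $h=0$.
\end{proof}

Let $\Omega=\{\re t<-R\}\cup\{\operatorname{dist}(\im t,T\mathbb Z)>R\}$. Horizontal segments that end in $\Omega$ are admissible.

\begin{lemma}\label{wlem}
Equation \eqref{zeq} has a holomorphic solution $w$ on $\Omega$ with $|w|\le K_0|P|^M$. It is the only solution with $|z|\le\eta$ on a leftward horizontal ray in $\Omega$. It satisfies $w(\bar t)=\overline{w(t)}$. For $\epsilon>0$ it is $iT$-periodic, and on $\im t=T/2$ it parametrizes $W^u\cap\{0<x<\epsilon\}$.
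\end{lemma}
\begin{proof}
For real $L>0$, let $w_L(t)$ be the value at $t$ of the solution that vanishes at $t-L$. It is holomorphic in $t$. By Lemma \ref{damp}, $|w_L|\le K_0|P|^M$ and $|w_L-w_{L'}|\le\eta e^{-L/2}$ for $L'>L$. The limit $w$ is holomorphic and solves \eqref{zeq} along horizontal lines, hence on $\Omega$. Uniqueness follows from the contraction of differences, and it implies both symmetries. On $\im t=T/2$ the solution is thus real, and it tends to the saddle as $\re t\to-\infty$.
\end{proof}

\subsection{Nodal solutions and their monodromy}
Let $\re t_0\ge R$ and $|z(t_0)|\le\eta$. By Lemma \ref{damp}, the solution extends holomorphically to the sector $|\arg(t-t_0)|\le\pi/4$. There it is $O(|P|^M)$, with a constant depending on $t_0$. We call such a solution \emph{nodal}, and identify two of them if they agree on a subsector. Any two of these sectors intersect in a third. The set of nodal solutions is preserved by
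\[
z^*(t)=\overline{z(\bar t)}\qquad\text{and, for $\epsilon>0$,}\qquad(\cM z)(t)=z(t+iT).
\]
Let $w_\pm$ be the nodal solutions that agree with $w$ at $R\pm2iR$. They are bounded by $2K_0|P|^M$ on their sectors, which contain the real points $t\ge3R$. Also, $w_+$ agrees with $w$ in the strip $R<\im t<T-R$. By Lemma \ref{wlem},
\begin{equation}\label{wpm}
w_-=w_+^*,\qquad w_-=\cM w_+\quad(\epsilon>0).
\end{equation}

On $\re t>0$ the function $\epsilon-x$ has positive real part. With the principal power, put
\[
E(t)=e^{-t}(\epsilon-x(t))^{-b}.
\]
Then $\dot E=-(1+bx)E$, $E^*=E$ and $\cM E=e^{-2\pi i/\epsilon}E$. Since $x/(x-\epsilon)=e^{-\epsilon t}$,
\begin{equation}\label{EE}
E=\cE(x)\quad\text{for }t>0,\qquad E=e^{-i\pi/\epsilon}\cE(x)\quad\text{for }\im t=T/2 .
\end{equation}
We use the second identity to define $E$ on the whole line $\im t=T/2$.

\begin{lemma}\label{Delta}
For nodal solutions $z_1,z_2$, the limit
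\begin{equation}\label{Dform}
\Delta(z_1,z_2):=\lim_{s\to+\infty}\frac{z_1-z_2}{E}(t+s)=\frac{z_1-z_2}{E}(t)\,\exp\int_t^{t+\infty}q(x,z_1,z_2)\,dt'
\end{equation}
exists and does not depend on $t$. It vanishes only if $z_1=z_2$, and
\begin{gather*}
\Delta(z_1,z_3)=\Delta(z_1,z_2)+\Delta(z_2,z_3),\\
\Delta(z_1^*,z_2^*)=\overline{\Delta(z_1,z_2)},\qquad
\Delta(\cM z_1,\cM z_2)=e^{-2\pi i/\epsilon}\Delta(z_1,z_2).
\end{gather*}
\end{lemma}
\begin{proof}
The quotient $v=(z_1-z_2)/E$ satisfies $\dot v=qv$. By \eqref{Pest}, $q=O((\re t)^{-4})$. So the integral converges, and by Cauchy's theorem the limit is the same on all horizontal rays. The identities follow from the definition and the properties of $E$.
\end{proof}

We now define
\[
S(\epsilon)=\frac{\Delta(w_-,w_+)}{2\pi i},\qquad c(z)=\Delta(z,w_+).
\]
By \eqref{wpm} and Lemma \ref{Delta}, $S$ is real. For $\epsilon>0$, the identity $c(\cM z)=\Delta(\cM z,\cM w_+)+\Delta(w_-,w_+)$ becomes
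\begin{equation}\label{mono}
c(\cM z)=e^{-2\pi i/\epsilon}c(z)+2\pi iS(\epsilon).
\end{equation}
Since $\psi\to0$ as $\re t\to+\infty$, the limit $\Delta$ is unchanged if $z_1-z_2$ is replaced by $y_1-y_2$. For $\epsilon>0$, the solution $y_+=\phi+e^\psi w_+$ is the analytic continuation of $W^u$. Hence \emph{for $\epsilon>0$, the quantities $S$ and $c$ do not depend on $M$ or on the other choices made.}

\section{The center manifold $W^c$: The proof of Theorem \ref{center}}\label{sec:cm}
Let $\epsilon=0$, so that $x=-1/t$ and $E=t^{a^0}e^{-t}$. Put $L=4R$. The functions $w$, $w_+$ and $w_-$ patch together to a solution on $\{|t|\ge L\}$ slit along $[L,\infty)$. Let $m$ be this solution in the coordinate $y$. Then $m=O(t^{-2})$, and its values on the upper and lower sides of the slit are $y_\pm=\phi+e^\psi w_\pm$. By \eqref{Dform},
\begin{equation}\label{jump}
y_-(s)-y_+(s)=2\pi iS(0)\,s^{a^0}e^{-s}\big(1+O(s^{-1})\big),\qquad s\ge L .
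\end{equation}
If $S(0)=0$, there is no jump. Then $m$ is holomorphic at $t=\infty$, so it is an analytic center manifold and the series converges.

In general, Cauchy's formula gives
\[
m(t)=\frac1{2\pi i}\int_L^\infty\frac{y_-(s)-y_+(s)}{t-s}\,ds+\frac1{2\pi i}\oint_{|s|=L}\frac{m(s)}{t-s}\,ds .
\]
Expand $(t-s)^{-1}$ in powers of $t^{-1}=-x$. This gives an asymptotic expansion of $m$ in $\re t<0$, which may be differentiated termwise in subsectors. It is therefore the unique formal solution $\sum m_k^0x^k$. By \eqref{jump}, for large $k$,
\[
(-1)^km_k^0=\frac1{2\pi i}\int_L^\infty s^{k-1}(y_--y_+)\,ds+O(L^k)=\Gamma(k+a^0)\big(S(0)+O(k^{-1})\big).
\]
Thus $S_\infty^0=S(0)$, and the series diverges if $S(0)\ne0$.\qed

\section{The analytic weak-stable manifold $W^{ws}$: The proof of Theorem \ref{exact}}\label{sec:node}
\subsection{The first integral}
Choose $\epsilon_0\le\delta$ so small that $|z|\le\eta$ on $U^\epsilon$, and that $-\delta\le x<0$ corresponds to $t\ge3R$. A point of $U^\epsilon$ lies over a time $t\ge3R$ if $x<0$, and over a time with $\im t=T/2$ if $x>0$. Its forward orbit defines a nodal solution $z$. Put
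\[
H=\re c(z)\quad(x<0),\qquad H=e^{-i\pi/\epsilon}c(z)\quad(x>0).
\]
This is constant on orbits. For $x>0$ we have $H=\lim(z-w)/\cE$ by \eqref{EE}, so $H$ is real and vanishes exactly on $W^u$. Formula \eqref{Dform} holds along the whole forward orbit. On both sides it gives
\begin{gather*}
Y(x,z)=\re\Big[(z-w_+(t))\exp\int_t^{t+\infty}q(x,z,w_+)\,dt'\Big],\\
Y(x,z_1)-Y(x,z_2)=(z_1-z_2)\exp\int_t^{t+\infty}q(x,z_1,z_2)\,dt' .
\end{gather*}
Along these rays $x$ moves monotonically to $0$, so $\int_t^{t+\infty}|P|\,dt'=|x|$. By \eqref{zest}, the two exponents are $O(|x|+|z|)$ and $O(|x|+|z_1|+|z_2|)$. Also $w_+=O(x^2)$. Hence $Y=z+O(x^2+z^2)$ and $\partial_zY=1+O(|x|+|z|)$. Since $z=e^{-\psi}(y-\phi)$, we obtain \eqref{Yest}.

\subsection{The position of $W^{ws}$}
Let $\epsilon^{-1}\notin\mathbb N$. The function $m^\epsilon(x(t))$ is holomorphic and $iT$-periodic for large $\re t$. It thus defines a nodal solution $z$ with $\cM z=z$. By \eqref{mono},
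\[
c(z)=\frac{2\pi iS}{1-e^{-2\pi i/\epsilon}}=\frac{\pi S\,e^{i\pi/\epsilon}}{\sin(\pi/\epsilon)} .
\]
The two real branches of $W^{ws}$ are the restrictions of $z$ to $\im t=0$ and $\im t=T/2$. On them, $H$ equals $\pi S\cot(\pi/\epsilon)$ and $\pi S/\sin(\pi/\epsilon)$, respectively. Since $U^\epsilon$ is forward invariant and $\partial_yH>0$, each of these level sets is a single orbit. This proves \eqref{law}.

\subsection{The resonances}
Let $\epsilon=1/N$. Along $y_+$ we have $y=O(x^2)$ and $x\sim-\epsilon e^{-\epsilon t}$. Hence $X=-\epsilon e^{-\epsilon t}$ and $Z=X^N(\text{const}+\beta_Nt)$. As $y_-=\cM y_+$,
\[
Z(x,y_-)-Z(x,y_+)=iT\beta_N(-\epsilon)^Ne^{-t}.
\]
As $t\to+\infty$, the left side is $(1+o(1))(y_--y_+)=(1+o(1))\,2\pi iS\epsilon^{-b}e^{-t}$. Comparing the two expressions gives item 3.

\subsection{Smoothness up to $\epsilon=0$}\label{sec:smooth}
We work on the line $\im t=2R$ and on the half-line $t\ge3R$. There $|\im\epsilon t|\le\pi$. Write
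\[
x=-t^{-1}\kappa_1(\epsilon t),\quad P=t^{-2}\kappa_2(\epsilon t),\qquad \kappa_1(\zeta)=\frac{\zeta}{e^\zeta-1},\quad\kappa_2(\zeta)=\frac{(\zeta/2)^2}{\sinh^2(\zeta/2)} .
\]
The functions $\kappa_1'$ and $\kappa_2'/\kappa_2$ are holomorphic and bounded on $|\im\zeta|\le\frac32\pi$. By Cauchy's estimates,
\[
|\partial_\epsilon^jx|\le C_j|t|^j,\qquad|\partial^j_\epsilon P^M|\le C_j|t|^j|P|^M .
\]

Consider the forward solution along one of these lines with $z(t_0)=z_0$, $|z_0|\le\eta$. We claim that each derivative $D^jz$ of order $j$ in $(\epsilon,z_0)$ satisfies
\begin{equation}\label{deriv}
|D^jz(t)|\le C_j|t|^j|P(t)|^M .
\end{equation}
Here $t_0$ is fixed. If $z_0=0$ and only $\epsilon$ varies, we claim in addition that $C_j$ does not depend on $t_0$.

The case $j=0$ is \eqref{zest}. For $j\ge1$, the function $v=D^jz$ solves $\dot v=(-1+\mu)v+h$ with $\mu=-bx+q(x,z,z)$. Each term of $h$ contains as a factor $z$, $P^M$, a derivative of $P^M$, or a lower derivative of $z$. By induction $|h|\le C|t|^j|P|^M$. The weight $(|t|+8j)^j|P|^M$ is slow, so Lemma \ref{damp} gives \eqref{deriv}. The initial term is absorbed because $|P(t_0)|$ is bounded below uniformly in $\epsilon$, and it is absent in the additional case.

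By the additional claim, all $\epsilon$-derivatives of $w_L(R+2iR)$ are bounded uniformly in $L$. So $w(R+2iR)$ is $C^\infty$ on $[0,\epsilon_0]$. The same then holds for $w_\pm(t_0)$ at any fixed real $t_0\ge3R$.

Now use \eqref{Dform} at $t=t_0$. Since $q$ vanishes at $z_1=z_2=0$, \eqref{deriv} bounds the $j$th derivatives of the integrand by $Ct^j|P|^M$. This bound decays exponentially, locally uniformly for $\epsilon>0$. It is also at most $Ct^{j-2M}$ for all $\epsilon\ge0$. A point with $x<0$ reaches $x=x(t_0)$, for $t_0$ large, after a time that depends smoothly on $(x,\epsilon)$. Hence $S$ and $H|_{x<0}$ are $C^\infty$ for $\epsilon>0$ and $C^{2M-2}$ up to $\epsilon=0$.

A larger $M$ gives the same functions $S$ and $H$ on a smaller domain. For $\epsilon>0$ this was noted after \eqref{mono}, and for $\epsilon=0$ it follows by continuity. Every orbit in $x<0$ enters the smaller domain in finite time, and $H$ is constant on orbits. As $M$ is arbitrary, $S$ and $H|_{x<0}$ are $C^\infty$ up to $\epsilon=0$.\qed

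\section{The case $S_\infty^0=0$: The proof of Theorem \ref{dich}}\label{sec:deg}
If $S(0)\ne0$, then (B) holds with $p=0$. Suppose that $S(0)=0$. By Theorem \ref{center}, $m^0=\sum m_k^0x^k$ converges. We will factor $S$ as an analytic function times a nonvanishing one, using a Lyapunov--Schmidt reduction.

For small $r>0$ and $l=0,1$, let $\mathcal A_l$ be the Banach space of real series $\chi=\sum_{k\ge2}\chi_kx^k$ with norm $\sum k^l|\chi_k|r^k$. Consider
\[
\mathcal L=x^2\partial_x-F_y(x,m^0(x),0):\mathcal A_1\to\mathcal A_0 .
\]
The operator $x^2\partial_x$ is injective, and its range consists of the series with no $x^2$ term. The second term is compact, because the inclusion $\mathcal A_1\subset\mathcal A_0$ is compact. So $\mathcal L$ is Fredholm of index $-1$. It is injective, since $\mathcal L\chi$ and $\chi$ have the same lowest order term. Its range is therefore closed and of codimension one. Polynomials are dense, so some monomial $x^j$ with $j\ge2$ lies outside the range.

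The space $\mathcal A_0$ is a Banach algebra, so for small $r$ the map
\[
(\chi,\sigma,\epsilon)\mapsto P\chi'-F(x,\chi,\epsilon)+\sigma x^j
\]
is analytic from a neighborhood of $(m^0,0,0)$ in $\mathcal A_1\times\mathbb R^2$ to $\mathcal A_0$. It vanishes at that point, and its derivative in $(\chi,\sigma)$ there is an isomorphism. The implicit function theorem gives an analytic family of zeros $(\chi^\epsilon,\sigma(\epsilon))$ with $\chi^0=m^0$ and $\sigma(0)=0$.

Suppose that $\sigma\equiv0$. Then the graph of $\chi^\epsilon$ is invariant and passes through both equilibria. It agrees with $W^u$ for $x>0$, and with $W^{ws}$ if $\alpha\ne0$. So $y_+=\chi^\epsilon(x(t))$ is periodic and $S=0$. This is (A).

Otherwise $\sigma$ has a zero of finite order $p\ge1$. The substitution $y=\chi^\epsilon(x)+\sigma(\epsilon)\zeta$ gives
\[
\dot x=P,\qquad\dot\zeta=x^j+\zeta\int_0^1F_y(x,\chi^\epsilon+s\sigma\zeta,\epsilon)\,ds .
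\]
This is again a family of the form \eqref{nf}. Let $\widehat S$ be its function from Theorem \ref{exact}. For small $\epsilon>0$, the substitution preserves $b^\epsilon$, maps $W^u$ to $W^u$, and multiplies differences of solutions by $\sigma$. Hence
\[
S(\epsilon)=\sigma(\epsilon)\widehat S(\epsilon).
\]
For $\epsilon=0$, the center manifold equation of the new family is $\mathcal L\zeta=x^j$. This equation is linear and regular for $x\ne0$. A convergent solution would therefore extend beyond $|x|\le r$ and belong to $\mathcal A_1$, contrary to the choice of $j$. By Theorem \ref{center}, $\widehat S(0)\ne0$. This gives (B).\qed

\section{Higher dimensions: The proof of Theorem \ref{higher}}\label{sec:high}
\subsection{A prepared form}
Fix an integer $K\ge2\lambda_n^0+2$. A real analytic change $y=z+O(|x|+|z|^2)$ brings \eqref{nfn} to
\begin{equation}\label{zn}
\dot z=-Dz+P^2f(x,z,\epsilon)+O(|z|^{K+1}),\qquad D=\operatorname{diag}(D_j),\quad D_j=\lambda_j^\epsilon+b_j^\epsilon x .
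\end{equation}
To see this, first make the $z$-independent term divisible by $P^2$, as in Lemma \ref{prep}. The linear part has simple eigenvalues. Diagonalizing it analytically leaves off-diagonal terms divisible by $P$. Next, let $k\ne e_j$. A term $P^l\rho(x,\epsilon)z^ke_j$ is replaced by a multiple of $P^{l+1}z^ke_j$ through $z_j\mapsto z_j+P^l\chi(x,\epsilon)z^k$. This requires only division by a function whose value at the origin is $k\cdot\lambda^0-\lambda_j^0\ne0$. Apply this to the off-diagonal linear terms with $l=1$, and normalize the diagonal as in Lemma \ref{prep}. Then treat $|k|=2,\dots,K$ in turn, with $l=0,1$. All other terms created have higher degree in $z$ or are divisible by $P^2$.

Since $\lambda_j^0\ge1$, Lemmas \ref{damp} and \ref{wlem} hold for \eqref{zn} in the Euclidean norm, with the same proofs. So we again have $w=O(P^2)$, nodal solutions, $w_\pm$ and \eqref{wpm}. Put $E_j=e^{-\lambda_j^\epsilon t}(\epsilon-x)^{-b_j^\epsilon}$.

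\subsection{Coordinates for nodal solutions}
In the strip $R<\im t<T-R$, the difference $v=z-w$ satisfies $\dot v=-Dv+\rho(t,v)+O(|v|^{K+1})$. Here $\rho$ is a polynomial in $v$ without constant term, and its coefficients are $O(P^2)$. We seek
\[
Y_j=v_j+\sum_{1\le|k|\le K}\gamma_{jk}(t)v^k\qquad\text{with}\qquad\dot Y_j+D_jY_j=O(|v|^{K+1}).
\]
Comparing coefficients gives $\dot\gamma_{jk}-(k\cdot D-D_j)\gamma_{jk}=\ell_{jk}(t,\gamma)$, where $\ell_{jk}$ is affine in $\gamma$ with coefficients $O(P^2)$. Use variation of constants along horizontal lines. Integrate from $+\infty$ if $k\cdot\lambda^0\ge\lambda_j^0$, and from $-\infty$ otherwise. The kernel is $1$ for $k=e_j$. For all other $k$ it decays exponentially, provided that $R$ is large and $\epsilon_0$ is small.

By \eqref{Pest}, the resulting map on bounded holomorphic functions has Lipschitz constant $O(R^{-3})$. Its unique fixed point $\gamma$ tends to $0$ as $\re t\to+\infty$, uniformly in $\epsilon$. It is continuous in $\epsilon$, by dominated convergence applied to the iterates.

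Along a nodal solution, $v$ decays at least at the rate $\frac12$, while $|1/E_j|$ grows at most at the rate $\lambda_n^0+1<(K+1)/2$. Hence
\[
c_j^+(z)=\lim_{\re t\to+\infty}Y_j/E_j
\]
exists, is the same on all horizontal lines in the strip, and satisfies $c_j^+E_j=Y_j+O(|v|^{K+1})$. It is holomorphic in the initial value and continuous in $\epsilon$. Define $c^-$ in the same way in the strip $-T+R<\im t<-R$. Uniqueness of $\gamma$ gives
\begin{equation}\label{symn}
c^-(z^*)=\overline{c^+(z)},\qquad c_j^-(\cM z)=e^{-2\pi i\lambda_j^\epsilon/\epsilon}c_j^+(z).
\end{equation}

Now let $t$ be real and large, and let $z(t)\in\mathbb C^n$ with $|z(t)|\le r\ll1$. The solution exists in the disc of radius $3R$ about $t$. There, by \eqref{zn}, $\dot z_j+D_jz_j=O(r^2)+o(1)$. Transporting the estimates for $c^\pm$ from $t\pm2iR$ to $t$ gives
\begin{equation}\label{near}
c_j^\pm(z)E_j(t)=z_j(t)+O(r^2)+o(1),
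\end{equation}
where $o(1)\to0$ as $t\to\infty$, uniformly in $\epsilon$. By Cauchy's estimates, the maps $z(t)\mapsto(c_j^\pm E_j(t))_j$ are $C^1$-close to the identity on $|z(t)|\le r/2$, for $r$ small and then $t$ large. Every nodal solution eventually enters this ball, and $E_j(t)\to0$. So $c^+$ and $c^-$ are bijections from the nodal solutions onto $\mathbb C^n$. For the same reason,
\[
H=\re c^+
\]
is a bijection from the real nodal solutions onto $\mathbb R^n$. This defines the first integrals.

\subsection{Completing the proof}
The difference $c_j^--c_j^+$ is an entire function $\sum_kp_{jk}(c^+)^k$ of $c^+$, with coefficients continuous in $\epsilon$. By \eqref{near}, it is bounded by $(Cr^2+o(1))/E_j(t)$ on the polydisc $|c_l^+|\le r/(4nE_l(t))$. Thus
\[
|p_{jk}|\le\big(Cr^2+o(1)\big)(4n/r)^{|k|}\,E_j(t)^{-1}\prod_lE_l(t)^{k_l}.
\]
Let $t\to\infty$. This gives $p_{jk}=0$ if $k\cdot\lambda^\epsilon>\lambda_j^\epsilon$. For $k=e_j$ it gives $|p_{jk}|\le Cr$, and $r$ is arbitrary. By nonresonance, for small $\epsilon$ only the monomials with $k\cdot\lambda^0<\lambda_j^0$ remain. They involve only $c_1^+,\dots,c_{j-1}^+$.

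For a real solution $c^-=\overline{c^+}$, so $\im c_j^+=\frac i2\sum_kp_{jk}(c^+)^k$. By induction on $j$,
\[
c_j^+=H_j+i\pi S_j^\epsilon(H_1,\dots,H_{j-1}),
\]
with real polynomials $S_j^\epsilon$ of the stated form. The solution $W^{ws}$ is real and periodic. By \eqref{symn}, it has $c_j^+\in e^{i\pi\lambda_j^\epsilon/\epsilon}\mathbb R$. This is item 1.

Let $\epsilon=0$. An analytic center manifold must coincide with $w$ by Lemma \ref{wlem}, and then $w_+=w_-$. Conversely, if $w_+=w_-$, the patching in Section \ref{sec:cm} produces an analytic center manifold. Now $w_+=w_-$ means that the solution with $c^+=0$ is real. This holds exactly when the real solution with $H=0$ has $c^+=0$, that is, when $S_j^0(0)=0$ for all $j$.\qed

\section{Discussion}\label{sec:disc}
For planar saddle-nodes of codimension one, the position of $W^{ws}$ near the node is now determined for every analytic unfolding and every small nonresonant $\epsilon$. One function $S$ governs the divergence of $W^c$, the splitting of $W^{ws}$ from $W^u$, the resonant coefficients $\beta_N$, and the flapping. Flapping occurs unless the center manifold is analytic and persists as an analytic family.

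Three limitations remain. First, Theorem \ref{higher} covers only the side $x<0$ and real, nonresonant transverse eigenvalues, and it gives only continuity in $\epsilon$. Second, we have not treated saddle-nodes of higher Poincar\'e rank. Third, Corollary \ref{select} is local. To obtain uniqueness of the parameters in a problem such as \cite{MRRS}, one must still check that the relevant global orbit enters $U^\epsilon$ and depends smoothly on $\epsilon$. We have not done this for the Euler equations.

\appendix
\section{Comparison with the series $\overline V^\epsilon$}\label{app}
\begin{lemma}\label{compare}
Suppose that $b^\epsilon=a^\epsilon+O(\epsilon^2)$. Then, uniformly for $\alpha\in(0,1)$ and $0<|\xi|\le\frac34$,
\[
(-1)^N\overline V^\epsilon(\xi)=(1+O(\epsilon))\,\epsilon^{-1}\Theta^\epsilon(\epsilon\xi)\,\cE^\epsilon(\epsilon\xi)+O(\epsilon).
\]
\end{lemma}
\begin{proof}
Write $a=a^\epsilon$ and $\nu=\epsilon^{-1}+a$. Comparing coefficients in \eqref{Vbar} shows that
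\[
\xi(\xi-1)\overline V'+(\epsilon^{-1}+a\xi)\overline V=\kappa\xi^N,\qquad\kappa=\frac{\Gamma(1+\alpha)\Gamma(N+a)}{\epsilon\Gamma(\epsilon^{-1})}=O(N^{|a|+1}).
\]
The homogeneous equation has the solution $e(\xi)=\xi^{1/\epsilon}(1-\xi)^{-\nu}$. Hence, for some constant $A$,
\[
\overline V=e(\xi)\big(A+\kappa I(\xi)\big),\qquad I(\xi)=\int_\xi^1s^{-1-\alpha}(1-s)^{\nu-1}ds .
\]
By analytic continuation of the beta integral in $\alpha$, the function $I(\xi)$ equals $\Gamma(-\alpha)\Gamma(\nu)/\Gamma(N+a)$ plus $\xi^{-\alpha}$ times a function analytic at $0$. Since $\overline V$ is analytic at $0$,
\[
A=-\kappa\frac{\Gamma(-\alpha)\Gamma(\nu)}{\Gamma(N+a)}=\frac{\pi}{\sin\pi\alpha}\frac{\Gamma(\nu)}{\epsilon\Gamma(\epsilon^{-1})}=\frac{\pi}{\sin\pi\alpha}\,\epsilon^{-1-a}(1+O(\epsilon)).
\]
For $\xi>0$ we have $|eI|\le\xi^{N-1}/\nu$. For $\xi<0$, continue through the upper half-plane, and integrate along the half-circle $|s|=|\xi|$ and then along $[|\xi|,1]$. Since $|1-s|\le1+|\xi|$ on the half-circle, we get $|eI|\le\pi|\xi|^N+|\xi|^{N-1}/\nu$. In both cases $\kappa eI=O(\epsilon)$.

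For $\xi<0$ we have $e(\xi)=e^{i\pi/\epsilon}|e(\xi)|$. Taking real parts gives, for either sign of $\xi$,
\[
(-1)^N\overline V=(1+O(\epsilon))\,\epsilon^{-1-a}\,\Theta^\epsilon(\epsilon\xi)\,|e(\xi)|+O(\epsilon).
\]
Finally, $\cE^\epsilon(\epsilon\xi)=\epsilon^{-a}|e(\xi)|\,(\epsilon(1-\xi))^{a-b^\epsilon}$, and the last factor is $1+O(\epsilon)$.
\end{proof}

\end{document}
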